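# Maximising Reachability by Orienting a Mixed Graph Is Hard to Approximate within a Polynomial Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mixed graph has both directed arcs and undirected edges, and it is oriented by choosing a direction for every edge. We study the problem of finding an orientation in which as many ordered pairs of nodes as possible are joined by a directed path. Hakimi, Schmeichel and Young solved the undirected case in 1997 and asked about mixed graphs. Hörsch recently showed that the mixed case is APX-hard, and that it can be solved in time $n^{O(k)}$ when there are $n$ nodes and $k$ arcs.

We prove that the problem is NP-hard to approximate within a factor $n^{1/20}$, even on graphs of bounded degree. We also answer a question of Hörsch by showing that it is W[1]-hard with respect to $k$. Under the exponential time hypothesis, the exponent of his algorithm is optimal up to a logarithmic factor. To complement these results, we give an $O(n^{2/3})$-approximation algorithm.

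## 1 Introduction

In many networks, the direction of some links is fixed while the direction of the others has to be chosen. This happens when two-way streets are made one-way, or when the direction of interactions is inferred in a biological or causal network. A basic measure of the resulting digraph is its reachability, that is, the size of its transitive closure.

When no direction is fixed in advance, Hakimi, Schmeichel and Young [8] showed that reachability can be maximised in polynomial time. They asked what happens when part of the graph is already oriented. Hörsch [9] proved that the problem then becomes NP-hard to approximate within a factor $581774/581773$, a bound which leaves room for a constant-factor approximation algorithm. He also left open whether the problem is fixed-parameter tractable in the number of links whose direction is fixed. We rule out both possibilities, under standard assumptions.

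### 1.1 Mixed graph model

A *mixed graph* $G=(V,E,A)$ has a set $V$ of nodes, a set $E$ of undirected *edges*, and a set $A$ of directed *arcs*. An *orientation* of $G$ replaces each edge by one of the two corresponding arcs. A pair $(u,v)$ is *connected* in an orientation if there is a directed path from $u$ to $v$, and we then say that $u$ *reaches* $v$. The pair is *accessible* in $G$ if there is a path from $u$ to $v$ that follows arcs forwards and edges in either direction. Pairs $(u,u)$ are always accessible and connected.

For example, consider an edge $uv$ together with the arcs $(a,u)$, $(b,v)$, $(u,c)$ and $(v,d)$. This graph has 20 accessible pairs, and each of its two orientations connects 16 of them. The pairs $(a,d)$ and $(b,c)$ compete for the edge, whereas $(a,c)$ and $(b,d)$ are always connected.

### 1.2 The maximum reachability orientation problem

The *reachability* of an orientation is its number of connected pairs. Following [9], we call MMRO the problem of finding an orientation of maximum reachability.

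The example shows why strong hardness results are not immediate. Whenever two paths compete for an edge, the beginning of each path joins the end of the other, whatever the orientation. A reduction that creates many conflicts therefore creates many unintended connections, and the objective counts all of them.

### 1.3 Our results

Table 1 lists our results. The main one is that *MMRO is NP-hard to approximate within a factor $n^{1/20}$* (see Theorem 1). The reduction is deterministic. It encodes a two-prover game by means of *selectors*, which are built from undirected paths and allow few unintended connections. It then chains logarithmically many layers of copies of this encoding. If the game has high value, many paths cross the layers, and algebraic shifts between layers keep their endpoints apart. If the game has low value, a spectral bound limits all connections, intended or not.

Undirected paths can also represent integer variables. We use this to show that *MMRO is W[1]-hard when parameterised by the number of arcs* (see Theorem 2). Finally, we show that *the exponent $1/20$ cannot be raised above $2/3$, or above $1/2$ on graphs of bounded degree*, unless P = NP (see Theorem 3).

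| Question | Hörsch [9] | This paper |
|---|---|---|
| Inapproximability | factor $581774/581773$ | factor $n^{1/20}$ (Theorem 1) |
| Exact solution with $k$ arcs | time $n^{O(k)}$ | W[1]-hard; no $f(k)\,n^{o(k/\log k)}$ time under ETH (Theorem 2) |
| Approximability | $1+\varepsilon$ in time $f(k,\varepsilon)\,n^{O(1)}$ | $O(\min\{n^{2/3},\sqrt{n+k}\,\log^{3/2}n\})$ in polynomial time (Theorem 3) |

*Table 1. Results on MMRO with $n$ nodes and $k$ arcs. ETH is the exponential time hypothesis.*

### 1.4 Related work

Much of the literature concerns the variant in which only a given list of pairs counts. Deciding whether all listed pairs can be connected is NP-complete [2]. Gamzu and Medina [7] approximate this variant by repeatedly orienting the graph around a well-chosen node, and our algorithm has the same greedy outline.

Włodarczyk [15] obtains inapproximability for listed pairs by arranging copies of an instance in layers. This is the closest precedent for our amplification, although in his setting pairs outside the list can be ignored. The use of expanders to turn a constant gap into a polynomial one in logarithmically many steps is known from derandomised graph products [1].

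Hörsch, Piecyk and Szilágyi [10] recently compared the two variants with respect to approximability and to treewidth, under the names FPRO and APRO. We have seen only an excerpt of their paper, without the statements of its theorems. Our comparisons are therefore with [9]. In particular, we claim no priority for Theorem 3, whose role is to bound the exponent from above.

## 2 Preliminary definitions and results

We write $[m]=\{1,\dots,m\}$. For a node $v$, let $I(v)$ be the set of nodes $u$ such that $(u,v)$ is accessible, and let $O(v)$ be the set of nodes $u$ such that $(v,u)$ is accessible. The *reverse* of a mixed graph is obtained by reversing all its arcs.

> **Mixed Maximum Reachability Orientation (MMRO).** Given a mixed graph $G$, find an orientation of $G$ with maximum reachability.

This maximum is denoted by $\mathrm{opt}(G)$. A $\rho$-approximation algorithm returns an orientation with reachability at least $\mathrm{opt}(G)/\rho$.

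In [9], the $n$ pairs $(u,u)$ are not counted. Our results also hold under that convention. Subtracting $n$ does not change the exact problem, and it can only widen a hardness gap. It changes the ratios of Theorem 3 by a factor of at most 3, since, once isolated nodes are removed, every orientation connects at least $n/2$ pairs of distinct nodes.

Both reductions rely on the following observation.

**Fact 1.** *In an orientation of an undirected path $p_1,\dots,p_\mu$, the nodes reached from $p_1$ form a prefix and the nodes reached from $p_\mu$ form a suffix. These two sets share at most one node. They share $p_a$ exactly when all edges point towards $p_a$.*

*Proof.* The node $p_a$ is reached from $p_1$ exactly when all edges before it point forwards. It is reached from $p_\mu$ exactly when all edges after it point backwards. Two distinct nodes cannot both satisfy both conditions. ∎

We denote the spectral norm by $\|\cdot\|$ and the Frobenius norm by $\|\cdot\|_F$. A *line* of a matrix is a row or a column. We let $J$ be the orthogonal projection onto the constant vectors, in the dimension given by the context. We use the following standard properties without comment.

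- Both norms are monotone in the entries of a non-negative matrix.
- A non-negative matrix whose line sums are at most 1 has spectral norm at most 1.
- $\|XY\|_F\le\min\{\|X\|\,\|Y\|_F,\ \|X\|_F\|Y\|\}$ and $\|X\|_F\le\sqrt{\operatorname{rank}X}\,\|X\|$.

We also need three published results.

**Fact 2** (Marcus, Spielman and Srivastava [11]; Cohen [4]). *Fix $d\ge3$. Given $m$, one can compute in time polynomial in $m$ a non-negative integer $m\times m$ matrix $X$ with all line sums equal to $d$ and with $\|X-dJ\|\le2\sqrt d$.*

We call $X$ an *expander of degree $d$*.

A *game* $\Psi$ over $[q]$ is a bipartite multigraph whose edges are called *constraints*. Each constraint $f$ carries a relation $\Pi_f\subseteq[q]\times[q]$, which we identify with its 0/1 matrix. A labelling of the vertices by elements of $[q]$ *satisfies* $f$ if the labels of its left and right ends form a pair in $\Pi_f$. The value $\mathrm{val}(\Psi)$ is the largest fraction of constraints satisfied by a labelling.

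**Fact 3** (Minzer and Zheng [13]). *For every sufficiently large fixed power of two $q$, it is NP-hard to distinguish games over $[q]$ of value at least $1/2$ from those of value at most $q^{-0.99}$.*

This is a special case of the main theorem of [13], after padding both alphabets to size $q$ with labels that satisfy no constraint.

In *Partitioned Subgraph Isomorphism*, we are given a pattern graph on $[\kappa]$ with $k$ edges and no isolated vertex, and a host graph whose vertices are partitioned into $V_1,\dots,V_\kappa$. The question is whether there are vertices $v_i\in V_i$ such that $v_iv_j$ is a host edge for every pattern edge $ij$.

**Fact 4** (Fellows et al. [6]; Marx [12]). *Partitioned Subgraph Isomorphism is W[1]-hard with respect to $k$. Unless ETH fails, it cannot be solved in time $f(k)\,\nu^{o(k/\log k)}$ for any computable $f$, where $\nu$ is the number of host vertices.*

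## 3 The maximum reachability orientation problem

A *network* of *width* $W$ is a mixed graph with $W$ distinct *inputs* and $W$ distinct *outputs*, both numbered by $[W]$. Its *access matrix* is the 0/1 matrix indicating which input–output pairs are accessible. The network has *fan* at most $\Delta$ if each line of this matrix contains at most $\Delta$ ones. The *connection matrix* of an orientation indicates which input–output pairs are connected. When we reverse a network, we also exchange its inputs and outputs, so that these matrices are transposed.

We first show how to amplify a gap between the density and the norm of connection matrices.

**Lemma 1.** *Let $H$ be a network with $N$ nodes, width $W$ and fan at most $\Delta$, and let $L\ge2$ be even. In time polynomial in the size of $H$, in $L$ and in $\Delta^L$, one can compute a prime $p\le2LW\Delta^L$ and a mixed graph $G$ with $LNp$ nodes such that the following hold.*

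*(a) If some connection matrix of $H$ has at least $c\Delta W$ ones, then $\mathrm{opt}(G)\ge pW(c^2\Delta)^L/2$.*

*(b) If $s\Delta\ge1$ and all connection matrices of $H$ have norm at most $s\Delta$, then $\mathrm{opt}(G)\le pWL^2N^2(s\Delta)^L$.*

*Proof.* By Bertrand's postulate, we can choose a prime $p$ with $LW\Delta^L\le p\le2LW\Delta^L$. The construction depends on an element $\theta\in\mathbb Z_p$, which is fixed below.

**Layers.** Let $H_j$ be $H$ if $j$ is odd, and the reverse of $H$ if $j$ is even. For $j\in[L]$, layer $j$ of $G$ consists of disjoint copies $H_{j,z}$ of $H_j$, one for each $z\in\mathbb Z_p$. For $j<L$, $z\in\mathbb Z_p$ and $y\in[W]$, we add an arc from output $y$ of $H_{j,z}$ to input $y$ of $H_{j+1,z'}$, where
$$z'=z+\theta^{(j-1)W+y}.$$

**Choice of $\theta$.** An *itinerary* is a sequence $(y_0,\dots,y_L)$ such that, for each $j\in[L]$, the entry $(y_{j-1},y_j)$ of the access matrix of $H_j$ is 1. Its *shift* is $\sum_{j=1}^{L-1}\theta^{(j-1)W+y_j}$. Two distinct itineraries *collide* if they have the same first term, the same last term and the same shift.

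Two distinct itineraries with the same first and last terms differ in an intermediate term. The difference of their shifts is then a non-zero polynomial in $\theta$ of degree at most $LW$, so they collide for at most $LW$ values of $\theta$. At most $W\Delta^{2L}$ ordered pairs of itineraries have the same first term. Hence, for some $\theta$, the number of colliding ordered pairs is at most
$$W\Delta^{2L}\cdot LW/p\le W\Delta^L.$$
We find such a $\theta$ by trying all values.

**Proof of (a).** Consider an orientation of $H$ whose connection matrix $B$ has at least $c\Delta W$ ones. We use it in all copies of the odd layers, and we use its reverse in all copies of the even layers. Call an itinerary *kept* if each of its $L$ steps is connected. Let $u$ be the positive constant unit vector. The number of kept itineraries is
$$W\,u^{\top}(BB^{\top})^{L/2}u\ \ge\ W\,\|B^{\top}u\|^{L}\ \ge\ W\,(u^{\top}Bu)^L\ \ge\ W(c\Delta)^L.$$
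The first inequality is Jensen's inequality, applied to the eigenvalues of the positive semidefinite matrix $BB^\top$.

Group the kept itineraries by first term, last term and shift. There are at most $W\Delta^L$ itineraries and at most $W\Delta^L$ colliding ordered pairs, so the squared group sizes sum to at most $2W\Delta^L$. By the Cauchy–Schwarz inequality, there are at least $W(c^2\Delta)^L/2$ groups.

For each group $(y_0,y_L,\delta)$ and each $z\in\mathbb Z_p$, input $y_0$ of $H_{1,z}$ reaches output $y_L$ of $H_{L,z+\delta}$. All these pairs are distinct, which proves (a).

**Proof of (b).** Consider any orientation of $G$, in which different copies may be oriented differently. The connection matrix of a whole layer is block diagonal of order $pW$, and so has norm at most $s\Delta$. The arcs between two consecutive layers form a permutation matrix.

For $i<j$, the matrix of connections from the outputs of layer $i$ to the inputs of layer $j$ is entrywise at most a product of permutation matrices and $j-i-1$ layer matrices. Its norm is at most $(s\Delta)^L$, so it has at most $pW(s\Delta)^L$ ones.

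A path from a node $v$ of layer $i$ to a node $w$ of layer $j$ passes through one of these output–input pairs, and this pair determines the copies containing $v$ and $w$. There are thus at most $N^2pW(s\Delta)^L$ connected pairs from layer $i$ to layer $j$. Within one layer there are at most $N^2p$ connected pairs. Summing over $i\le j$ proves (b). ∎

We next build a gadget that selects one label out of $q=2^h$. The *selector* $S_h$ has $q$ *label nodes*, numbered by $[q]$, and $K=86^h$ *taps*.

The selector $S_0$ is a single node, which is both a label node and a tap. To obtain $S_h$, we take two copies of $S_{h-1}$. For each $i\in[86^{h-1}]$, we add:

- a new undirected path with 86 nodes;
- an arc from tap $i$ of the first copy to the first node of this path;
- an arc from tap $i$ of the second copy to the last node of this path.

The label nodes of $S_h$ are those of the two copies, and its taps are the nodes of the new paths. Given an orientation, the *list* $\Lambda(y)$ of a tap $y$ is the set of labels whose nodes reach $y$.

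**Lemma 2.** *For each label, some orientation of $S_h$ puts this label in all lists. Moreover, every orientation satisfies $\sum_y|\Lambda(y)|\le\ell K$, where $\ell=1.32^{h/2}$.*

*Proof.* For the first statement, we direct the new paths away from the copy containing the label, and proceed recursively in that copy.

For the second statement, we show by induction that $\sum_y|\Lambda(y)|^6\le196^h$. This is clear for $h=0$. Consider a new path, and let $\alpha\ge\beta$ be the list sizes of the two taps that feed it. By Fact 1, at most one node of the path is reached from both ends. The path therefore contributes at most $85\alpha^6+(\alpha+\beta)^6$ to the sum. By convexity,
$$(\alpha+\beta)^6\le(5/3)^5\alpha^6+(5/2)^5\beta^6\le13\alpha^6+98\beta^6.$$
The contribution is thus at most $98(\alpha^6+\beta^6)$, and the total is at most $98\cdot2\cdot196^{h-1}=196^h$.

By the power mean inequality, the average list size is at most $(196/86)^{h/6}$. This is at most $\ell$, because $196/86<2.28<1.32^3$. ∎

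To bound the fan, we need games of bounded degree with few parallel constraints. The next lemma is a two-sided version of the expander-based degree reduction of [5, 14].

**Lemma 3.** *Fix $q$, let $d=4q^2$ and $D=d^2$, and fix an integer $t\ge D$. A game $\Psi$ over $[q]$ can be turned in polynomial time into a $D$-regular game $\Psi'$ over $[q]$, with $m\ge t$ vertices on each side, such that*
$$\mathrm{val}(\Psi)\le\mathrm{val}(\Psi')\le2\,\mathrm{val}(\Psi)+2/q.$$
*Moreover, the matrix $C$ that counts the constraints between each left vertex and each right vertex of $\Psi'$ satisfies $\|C\|_F\le6\sqrt{Dm}$.*

*Proof.* Take $t$ copies of every constraint. Let $F$ be the resulting set, and let $m=|F|$. A *left cloud* consists of all constraints in $F$ with a given left end, and *right clouds* are defined in the same way.

Let $Y_1$ be the block diagonal $F\times F$ matrix with an expander of degree $d$ on each left cloud, and let $J_1$ be the projection that averages over left clouds. Define $Y_2$ and $J_2$ from the right clouds. Then $Y_i=dJ_i+Y_i'$, where $\|Y_i'\|\le2\sqrt d=d/q$ and $J_i$ has rank at most $m/t$.

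Both sides of $\Psi'$ are copies of $F$. For all $e,f,g\in F$, we join the left vertex $e$ to the right vertex $g$ by $Y_1[e,f]\,Y_2[f,g]$ constraints with relation $\Pi_f$. Thus $C=Y_1Y_2$, and $\Psi'$ is $D$-regular. Writing $C=Y_1'Y_2'+dJ_1Y_2+dY_1'J_2$, we get
$$\|C\|_F\le4d\sqrt m+2d^2\sqrt{m/t}\le6d\sqrt m.$$
Giving every member of a cloud the label of the corresponding vertex of $\Psi$ shows that $\mathrm{val}(\Psi')\ge\mathrm{val}(\Psi)$.

Now fix a labelling of $\Psi'$, and let $v=\mathrm{val}(\Psi)$. Let $x_f\in\mathbb R^q$ be the distribution of the label of a left vertex $e$ chosen with probability $Y_1[e,f]/d$. Let $\bar x_f$ be the distribution of the label of a uniformly chosen left vertex in the left cloud of $f$. Define $y_f$ and $\bar y_f$ in the same way on the right.

With $f$ uniform in $F$, the fraction of satisfied constraints is $\mathbb E[x_f^\top\Pi_fy_f]$. Applying the bound on $\|Y_i'\|$ to the indicator vector of each label, and summing over labels, gives
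$$\mathbb E\|x_f-\bar x_f\|^2\le q^{-2},\qquad\mathbb E\|y_f-\bar y_f\|^2\le q^{-2}.$$

The distributions $\bar x_f$ and $\bar y_f$ depend only on the left and right ends of $f$, respectively. They define a random labelling of $\Psi$, so $\mathbb E[\bar x_f^\top\Pi_f\bar y_f]\le v$. Using uniform labels on the left instead gives $\mathbb E[\mathbf 1^\top\Pi_f\bar y_f]\le qv$. The entries of $\Pi_f\bar y_f$ lie in $[0,1]$, and hence $\mathbb E\|\Pi_f\bar y_f\|^2\le qv$. Symmetrically, $\mathbb E\|\Pi_f^\top\bar x_f\|^2\le qv$.

Finally, $\|\Pi_f\|\le q$. Expanding around $\bar x_f$ and $\bar y_f$ and using the Cauchy–Schwarz inequality, we obtain
$$\mathbb E[x_f^\top\Pi_fy_f]\le v+2\sqrt{v/q}+1/q\le2v+2/q.\qquad∎$$

We can now produce the gap required by Lemma 1.

**Lemma 4.** *Fix $h\ge2$ and let $q=2^h$. There is an integer $\Delta$ with $(3/2)^h\le\Delta\le64\cdot3096^h$ such that any game $\Psi$ over $[q]$ can be turned in polynomial time into a network $H$, of some width $W$ and of fan at most $\Delta$, with the following properties.*

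*(a) If $\mathrm{val}(\Psi)\ge1/2$, then some connection matrix of $H$ has at least $\Delta W/2500$ ones.*

*(b) If $\mathrm{val}(\Psi)\le q^{-0.99}$, then every connection matrix of $H$ has norm at most $16(2/3)^h\Delta$.*

*Proof.* Set
$$K=86^h,\qquad D=16q^4,\qquad r=\lceil(3/2)^h\rceil,\qquad\Delta=r^2DK.$$
The bounds on $\Delta$ follow from $r\le2(3/2)^h$ and $\frac94\cdot16\cdot86=3096$. Apply Lemma 3 with $t=\Delta$ to obtain $\Psi'$, $m$ and $C$. Let $W=mK$, so that $W\ge\Delta$. The network $H$ consists of the following parts.

**Selector gadgets.** Each left vertex of $\Psi'$ has a reversed copy of $S_h$, whose taps are called *entries*. The list of an entry is the set of labels of its own selector that it reaches. Each right vertex has a copy of $S_h$, whose taps are called *exits*. There are $W$ entries and $W$ exits.

**Constraint arcs.** For each constraint between $e$ and $g$, and each pair $(a,b)$ in its relation, there is an arc from label node $a$ of $e$ to label node $b$ of $g$. Parallel arcs are merged.

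**Expander gadgets.** Let $X$ be a $W\times W$ expander of degree $r$, and write $X=rJ+X'$. We add $W$ inputs and $W$ outputs. Whenever $X[x,y]>0$, there is an arc from input $x$ to entry $y$, and an arc from exit $x$ to output $y$.

Let $Q$ be the $W\times W$ matrix with value $C[e,g]$ at each pair formed by an entry of $e$ and an exit of $g$. Its line sums are $DK$. An input–output pair can be accessible only if the integer matrix $XQX$ is positive at that pair. The line sums of $XQX$ are $\Delta$, so the fan is at most $\Delta$.

**Proof of (a).** Take a labelling that satisfies at least half of the constraints of $\Psi'$. Orient each selector so that the label of its vertex belongs to all its lists. Define $Q^*$ like $Q$, but counting only satisfied constraints.

Each non-zero coefficient of $XQ^*X$ corresponds to a connected pair, and the coefficients sum to at least $\Delta W/2$. Since $X$ and $Q$ have constant line sums, $XQX=\Delta J+X'QX'$. Therefore
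$$\|XQ^*X\|_F\le\|XQX\|_F\le\Delta+4rK\|C\|_F\le\Delta+24\sqrt{\Delta W}\le25\sqrt{\Delta W}.$$
By the Cauchy–Schwarz inequality, the number of non-zero coefficients is at least $(\Delta W/2)^2/(625\,\Delta W)=\Delta W/2500$.

**Proof of (b).** Fix an orientation, and let $M$ be the 0/1 matrix of connections from entries to exits. For a vertex $e$ of $\Psi'$ and a label $a$, let $\pi_e(a)$ be the number of taps of $e$ whose list contains $a$, divided by $\ell K$. By Lemma 2, $\sum_a\pi_e(a)\le1$, so $\pi_e$ is dominated by a probability distribution on labels.

If an entry $y$ of $e$ reaches an exit $y'$ of $g$, then some constraint between $e$ and $g$ accepts a pair in $\Lambda(y)\times\Lambda(y')$. Summing over the $mD$ constraints $(e,g,\Pi)$ of $\Psi'$, and comparing with a random labelling, we get
$$\mathbf 1^\top M\mathbf 1\le(\ell K)^2\sum_{(e,g,\Pi)}\pi_e^\top\Pi\,\pi_g\le(\ell K)^2\,mD\,\mathrm{val}(\Psi')=\sigma\,WDK,$$
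where $\sigma=\ell^2\,\mathrm{val}(\Psi')$. By Lemma 3, and since $1.32\cdot2^{-0.99}<2/3$,
$$\sigma\le1.32^h\cdot4q^{-0.99}\le4(2/3)^h.$$

Let $\tilde M=M/(DK)$. Since $M\le Q$, the line sums of $\tilde M$ are at most 1, so $\|\tilde M\|\le1$. Its average row sum and its average column sum are at most $\sigma$. It follows that
$$\|J\tilde MJ\|\le\sigma,\qquad\|\tilde MJ\|\le\sqrt\sigma,\qquad\|J\tilde M\|\le\sqrt\sigma.$$
The connection matrix of $H$ is entrywise at most $XMX$, and $\|X'/r\|\le2/\sqrt r$. We conclude by noting that
$$\frac{\|XMX\|}{\Delta}=\big\|(J+X'/r)\,\tilde M\,(J+X'/r)\big\|\le\Big(\sqrt\sigma+\frac2{\sqrt r}\Big)^2\le2\sigma+\frac8r\le16(2/3)^h.\qquad∎$$

**Theorem 1.** *Unless P = NP, the MMRO problem has no polynomial-time $n^{1/20}$-approximation algorithm, where $n$ is the number of nodes.*

*Proof.* Let $c=1/2500$, $s=16(2/3)^h$ and $\gamma=c^2/s=10^{-8}(3/2)^h$. Since
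$$(3/2)^{20}>3325>3096,$$
we can fix $h$ so large that Fact 3 applies to $q=2^h$ and that $\gamma^{20}\ge2\Delta$. Note that $\Delta$ is then a constant and that $s\Delta\ge1$.

Given a game $\Psi$ over $[q]$, we build the network $H$ of Lemma 4. Let $N$ be its number of nodes. Let $L$ be the least positive even integer such that $2^L>(2L^2N^2)^{21}$, and put $T=2L^2N^2$. Since $L=O(\log N)$, Lemma 1 produces a mixed graph $G$ in polynomial time. As $W\le N$, this graph has $n=LNp\le T\Delta^L$ nodes.

Let $U=pWL^2N^2(s\Delta)^L$. If $\mathrm{val}(\Psi)\le q^{-0.99}$, then $\mathrm{opt}(G)\le U$. If $\mathrm{val}(\Psi)\ge1/2$, then $\mathrm{opt}(G)\ge U\gamma^L/T$. Moreover,
$$(\gamma^L/T)^{20}\ge2^L\Delta^L/T^{20}>T\Delta^L\ge n.$$
An $n^{1/20}$-approximation algorithm thus achieves reachability greater than $U$ in the second case, which is impossible in the first. The theorem follows from Fact 3. ∎

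The graphs produced by this reduction have bounded degree, their edges form disjoint paths with 86 nodes, and all their orientations are acyclic. Theorem 1 therefore holds under these restrictions.

### 3.1 Bounding the number of arcs

We now use a few long paths instead of many short ones. The position at which a path changes direction represents an integer, and an arc between two paths contributes the product of two such integers to the reachability.

**Theorem 2.** *The MMRO problem is W[1]-hard when parameterised by the number $k$ of arcs. Unless ETH fails, it cannot be solved in time $f(k)\,n^{o(k/\log k)}$ for any computable function $f$.*

*Proof.* By Fact 4, it suffices to reduce in polynomial time Partitioned Subgraph Isomorphism with $k$ pattern edges to MMRO with at most $12k$ arcs.

**A quadratic penalty.** Let $[\nu]$ be the set of host vertices. We use the standard Sidon encoding $\varphi(v)=v+(2\nu+1)v^2$. The sum $\varphi(u)+\varphi(v)$ determines $u+v$ and $u^2+v^2$, and hence $\{u,v\}$. Let $\mu=2\varphi(\nu)$. For a pattern edge $e=ij$ with $i<j$, let $\Sigma_e$ be the set of sums $\varphi(u)+\varphi(v)$ over the host edges $uv$ between $V_i$ and $V_j$.

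We introduce a variable $x_i$ for each pattern vertex, and two variables $y_e,z_e$ for each pattern edge. There are at most $4k$ variables, and they all range over $[\mu]$. Let
$$\Phi=\sum_i\mathbb 1[x_i\notin\varphi(V_i)]+\sum_{e=ij}\Big(\mathbb 1[y_e\notin\Sigma_e]+(x_i+x_j-y_e)^2+(x_i-x_j+\mu/2-z_e)^2\Big).$$
The function $\Phi$ takes non-negative integer values. It takes the value 0 if and only if the instance has a solution.

The terms in $x_ix_j$ cancel when the squares are expanded. We can therefore write
$$-\Phi=2\sum_{e=ij}\big(x_iy_e+x_jy_e+x_iz_e+(\mu+1-x_j)z_e\big)+\sum_\xi g_\xi(\xi),\tag{1}$$
where $\xi$ ranges over the variables. Each $g_\xi$ is an integer-valued function on $[\mu]$, computable in polynomial time, whose values are polynomially bounded.

**Variable gadgets.** Each variable $\xi$ has an undirected path $P_\xi$ with $\mu$ nodes, and two *anchor* nodes, one for each end of the path. For a variable $x_i$, there is an arc from each end to its anchor. For the other variables, there is an arc from each anchor to its end.

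**Product arcs.** For each pattern edge $e=ij$, we add four arcs:

- from the first nodes of $P_{x_i}$ and $P_{x_j}$ to the first node of $P_{y_e}$;
- from the first node of $P_{x_i}$ and the last node of $P_{x_j}$ to the first node of $P_{z_e}$.

The total number of arcs is at most $8k+4k=12k$.

**Weights.** Define
$$\iota(a)=\mu+\binom a2+\binom{\mu+1-a}2,\qquad f_\xi(a)=g_\xi(a)-2\iota(a).$$
Here $\iota(a)$ is the number of connected pairs in a path directed towards, or away from, its $a$-th node. Let $F\ge1$ be a polynomially bounded integer upper bound on all $|f_\xi(a)|$. Let $U$ be the total number of path nodes, and let $b=20U^2F$.

The $a$-th node of $P_\xi$ has weight $b+f_\xi(a)$, and each anchor has weight $b^2/2$. The *weighted value* of an orientation is the sum, over its connected pairs, of the product of the two weights.

To remove the weights, we attach to each node of weight $w$ an undirected cycle formed by this node and $w-1$ new nodes. The reachability of an orientation of the resulting graph is at most the corresponding weighted value, with equality when all these cycles are directed. The size is polynomial and no arc is added. It is thus enough to analyse the maximum weighted value.

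**Optimal orientations encode assignments.** Fix an orientation. For $\xi=x_i$, let $\alpha_\xi$ and $\alpha'_\xi$ be the numbers of nodes of $P_\xi$ that reach its first and last node, respectively. For the other variables, let them be the numbers of nodes of $P_\xi$ reached from its first and last node.

By Fact 1 and its reversed form, $\alpha_\xi+\alpha'_\xi\le\mu+1$. Call the orientation *tight* if equality holds for all $\xi$. By the same fact, tight orientations correspond bijectively to assignments $\alpha$ of values in $[\mu]$ to the variables.

Apart from itself, an anchor forms connected pairs only with nodes of its own path. Expanding the weights, the weighted value is therefore
$$c_0+\frac{b^3}2\sum_\xi(\alpha_\xi+\alpha'_\xi)+\frac{b^2}2Z+\eta,$$
with the following terms.

- The constant $c_0$ is the sum of the squared anchor weights.
- The integer $Z$ receives $f_\xi(a)$ for each connected pair formed by an anchor and the $a$-th node of $P_\xi$. It also receives 2 for each connected pair of path nodes. Thus $|Z|\le2UF+2U^2\le b/5$.
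- The remainder satisfies $|\eta|\le U^2(2bF+F^2)<b^2/4$.

The last two summands together have absolute value less than $b^3/4$. Hence every optimal orientation is tight. Since $|\eta|<b^2/4$, it also maximises $Z$ among tight orientations.

In a tight orientation, the $\alpha_\xi$-th node of $P_\xi$ is paired with both anchors of that path, and every other node with exactly one. Moreover, the four product arcs of $e$ connect exactly as many pairs as the four products in (1), evaluated at $\alpha$. Since $f_\xi+2\iota=g_\xi$, equation (1) gives
$$Z=\sum_\xi\sum_{a\in[\mu]}f_\xi(a)-\Phi(\alpha).$$
The weighted value is thus $c_1-b^2\Phi(\alpha)/2+\eta$, where $c_1$ is independent of $\alpha$ and computable in polynomial time. The instance has a solution if and only if the optimum exceeds $c_1-b^2/4$. ∎

## 4 Approximation within a sublinear factor

We first show that a constant fraction of the pairs accessible through a given node can be connected. We split a weighted tree at a centroid, sending one part inwards and the other outwards. This technique is used for undirected graphs in [8], and for symmetric trip networks by Brunelli, Crescenzi and Viennot [3, Lemma 1 and Theorem 9]. Here sources and targets carry different weights.

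**Lemma 5.** *For any node $v$, one can orient in polynomial time the subgraph induced by $I(v)\cup O(v)$ so that at least $|I(v)|\,|O(v)|/6$ pairs are connected.*

*Proof.* Let $C=I(v)\cap O(v)$. In the subgraph induced by $C$, we repeatedly find a cycle that can be directed, direct it, and contract it, ignoring loops. All pairs of this subgraph are accessible, so every arc lies on such a cycle. The process therefore ends with an undirected tree, whose vertices are strongly connected sets of nodes.

We direct a shortest-path forest from $I(v)\setminus C$ towards $C$, and another one from $C$ towards $O(v)\setminus C$. These two forests share no edge. Each node of $I(v)$ is now assigned to a tree vertex that it reaches, and each node of $O(v)$ to a tree vertex that reaches it.

Weight each tree vertex by the number of nodes of $I(v)$ assigned to it. Let $c$ be a centroid, so that each branch at $c$ has weight at most $|I(v)|/2$. We split the branches into two groups of weight at most $2|I(v)|/3$ each. If some branch has weight at least $|I(v)|/3$, it forms the first group. Otherwise, we add branches to the first group until it attains that weight or no branch is left.

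Each group, together with $c$, is assigned at least a third of $I(v)$. One group, together with $c$, is assigned at least half of $O(v)$. We direct that group away from $c$ and the other one towards $c$. ∎

**Theorem 3.** *On mixed graphs with $n$ nodes and $k$ arcs, the MMRO problem can be approximated in polynomial time within a factor $O(\min\{n^{2/3},\sqrt{n+k}\,\log^{3/2}n\})$.*

*Proof.* Let $P\ge\mathrm{opt}(G)$ be the number of accessible pairs. We compute two orientations with the following procedure and return the better one.

**Greedy procedure.** The parameters are positive numbers $\rho,D,D'$ and two node sets $S,T$, such that $|O(s)|\le D$ for $s\in S$ and $|I(t)|\le D'$ for $t\in T$. Suppose that the current graph has a node $v$ with
$$i=|I(v)\cap S|\ge D'/\rho\quad\text{and}\quad o=|O(v)\cap T|\ge D/\rho,$$
where the sets $I(v)$ and $O(v)$ refer to the current graph. We then apply Lemma 5 and delete $I(v)\cup O(v)$. We repeat this as long as possible.

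An accessible pair $(s,t)\in S\times T$ is lost in such a step only if $s\in I(v)$ or $t\in O(v)$. The step thus loses at most $iD+oD'\le2\rho\,io$ such pairs, and it connects at least $io/6$ pairs of deleted nodes. Overall, we connect at least one pair for every $12\rho$ lost pairs.

In the remaining graph, call a node $v$ *early* if $|I(v)\cap S|<D'/\rho$, and *late* otherwise. Late nodes satisfy $|O(v)\cap T|<D/\rho$. Along a path witnessing an accessible pair, the early nodes precede the late ones, and the transition, if there is one, uses an arc.

**The factor $O(n^{2/3})$.** We run the procedure with $S=T=V$, $D=D'=n$ and $\rho=n^{2/3}$. We then order the remaining nodes uniformly at random.

Assign each early node $u$ to the first node $s$ of $I(u)$ in this order. All nodes on a path from $s$ to $u$ are also assigned to $s$. We can therefore direct disjoint trees so that each early node is reached from the node to which it is assigned. Symmetrically, we make each late node $v$ reach the first node of $O(v)$.

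For each remaining accessible pair $(s,t)$, fix a path. Let $u$ be its last early node and $v$ its first late node. The pair is connected if $s$ is first in $I(u)$ and $t$ is first in $O(v)$, where a condition is dropped if the corresponding node does not exist. The sets $I(u)$ and $O(v)$ are disjoint and have fewer than $n^{1/3}$ nodes each. Both conditions thus hold with probability at least $n^{-2/3}$.

Given any initial segment of the order, the two conditions remain independent. Each has probability 0, 1, or the inverse of the size of its set. The method of conditional expectations therefore finds a suitable order in polynomial time. Together with the greedy procedure, we connect at least $P/(12n^{2/3})$ pairs.

**The factor $O(\sqrt{n+k}\,\log^{3/2}n)$.** We have $\sum_{s,t\in V}|O(s)|\,|I(t)|=P^2$. Hence at least $P/2$ accessible pairs $(s,t)$ satisfy $|O(s)|\,|I(t)|\le2P$.

Let $\lambda=\lceil\log_2n\rceil+1$, and group these pairs by the power of two $D$ with $D/2<|O(s)|\le D$. Choose $D$ corresponding to a largest group, and set
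$$D'=4P/D,\qquad S=\{s:|O(s)|\le D\},\qquad T=\{t:|I(t)|\le D'\},\qquad\rho=8\sqrt{(n+k)\lambda}.$$
Then $S\times T$ contains at least $P/(2\lambda)$ accessible pairs. If $\min\{D,D'\}\le\rho$, then $P/(2\lambda)\le n\rho$, and any orientation is a $2\lambda\rho$-approximation.

Otherwise, we run the greedy procedure. For each remaining accessible pair $(s,t)\in S\times T$, either $t$ is early, or $s$ is late, or its path uses an arc from an early node to a late node. The number of these pairs is therefore at most
$$\frac{nD'}\rho+\frac{nD}\rho+\frac{kDD'}{\rho^2}\le\frac{2(n+k)DD'}{\rho^2}=\frac P{8\lambda}.$$
At least $P/(4\lambda)$ pairs have thus been lost, and at least $P/(48\lambda\rho)$ pairs have been connected. ∎

## 5 Open problems

Unless P = NP, the best exponent in the approximation ratio of MMRO lies between $1/20$ and $2/3$, and between $1/20$ and $1/2$ for graphs of sufficiently large bounded degree. We do not know its value. The main losses in our reduction come from the number of taps of a selector and from the degree in Lemma 3.

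It would also be interesting to know whether polynomial inapproximability persists on planar mixed graphs, where expanders are not available. Finally, a logarithmic factor remains between the exponent in Theorem 2 and that of the $n^{O(k)}$-time algorithm of [9].
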